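\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\BM}{\mathrm{BM}}

\title[Topology and models of fourfold pairs]{A topological bound on the number of models of a log smooth fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\sum S_i)$ be a log smooth pair of log general type and of dimension at most four. We bound the number of ample models of the pairs $(X,\sum b_iS_i)$ with $\eps\le b_i\le 1-\eps$ in terms of $\eps$ and the Betti numbers of the strata. If the $S_i$ span the N\'eron--Severi space, we obtain a bound of the same kind for the number of log terminal models.
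\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that, up to dimension four, the topology of a log smooth pair of log general type controls the size of Shokurov's geography of its models.

Let $(X,S=\sum_{i=1}^pS_i)$ be a log smooth complex projective pair, where the $S_i$ are distinct prime divisors, and set
$$\textstyle\cL_\eps=\big\{\sum b_iS_i\mid \eps\le b_i\le 1-\eps\big\}.$$
Cascini and Lazi\'c asked whether the number of log terminal models of the pairs $(X,B)$ with $B\in\cL_\eps$ is bounded in terms of $\eps$ and the topology of $(X,S)$ \cite[Question 1.3]{CL14}. They proved this for surfaces. For threefolds on which the $S_i$ span $N^1(X)_\R$, they proved it under three further assumptions: $X$ is not uniruled, the pairs are terminal, and no $S_i$ lies in the stable base locus of any of the divisors $K_X+B$.

We remove these three assumptions and pass to dimension four. The \emph{strata} of $(X,S)$ are $X$ and the irreducible components of all intersections of the $S_i$. Let $\beta(X,S)$ be the sum of all Betti numbers of all strata. Models are counted together with the rational map from $X$, so our bounds also apply to isomorphism classes.

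\begin{theorem}\label{t_ample}
For every $\eps>0$ and every positive integer $\beta$ there is a constant $N(\eps,\beta)$ with the following property. Let $(X,S)$ be a log smooth projective pair of dimension at most $4$ such that $K_X+S$ is big and $\beta(X,S)\le\beta$.

Then the pairs $(X,B)$ with $B\in\cL_\eps$ and $K_X+B$ pseudoeffective have altogether at most $N(\eps,\beta)$ ample models.
\end{theorem}

\begin{theorem}\label{t_main}
Let $(X,S=\sum_{i=1}^p S_i)$ be a log smooth projective pair of dim\-en\-sion at most $4$ with $\beta(X,S)\le\beta$. Assume that the classes of $K_X,S_1,\dots,S_p$ span $N^1(X)_\R$.

Then the pairs $(X,B)$ with $B\in\cL_\eps$ have altogether at most $N(\eps/2,\beta)$ log terminal models.
\end{theorem}

Both follow from the more precise Theorem \ref{t_chambers}.

\begin{corollary}\label{c_top}
In Theorems \ref{t_ample} and \ref{t_main}, the number of models is bounded in terms of $\eps$ and the homeomorphism type of the pair $(X,\Supp S)$.
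\end{corollary}

The closest result after \cite{CL14} is due to Martinelli, Schreieder and Tasin \cite{MST20}. They bound the number of weak log canonical models of a klt pair of general type in terms of its dimension, coefficients and volume. Together with the volume estimate of Cascini and Tasin \cite{CT18}, this gives a topological bound for smooth threefolds of general type without boundary. That route requires a topological bound on the volume, which is not available for fourfolds; see the survey \cite{BCT25}. In a related direction, Han, Qi and Zhuang \cite{HQZ25} bound the singularities in a general type MMP in terms of the initial pair, and Han, Liu and Zhuang \cite{HLZ25} study the length of such an MMP in dimension at most five.

Our proof needs no bound on volumes, nor on Cartier indices at closed points. The ample models are governed by a convex piecewise affine function of $B$. The number of its pieces is bounded as soon as this is so on every segment, a principle which comes from computational geometry \cite{CEG89,Toth08}. On a fourfold, each break along a segment makes a divisor or a surface appear or disappear. The surfaces which disappear are linearly independent in a homology group which we attach to a whole sequence of models at once. The rank of this group is bounded by $b_4(X)$ plus the number of surfaces that do not come from $X$. Finally, convexity of discrepancies allows us to count the latter at boundedly many values of $B$.

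The use of homology classes of surfaces goes back to \cite[Theorem 5-1-15]{KMM87}. The count of valuations in order of decreasing coefficients is adapted from proofs of termination of flips \cite{Sho96,Fuj04,AHK07}, and such valuations are also counted in \cite{CL14}. To deal with contracted boundary components we use a theorem of Han, Liu and Luo \cite{HLL22} and the recent preprint \cite{OAI26}. These two results enter only in Lemma \ref{l_mult}.

We do not answer the question of Cascini and Lazi\'c in full. Without the spanning assumption we count ample models, but not the log terminal models lying over a given one. In particular, we obtain nothing when the boundary is empty. The method also stops in dimension five, where a flip can be an isomorphism in codimension two.

\section{Preliminary results}

All varieties are defined over $\mathbb C$, and homology has rational coefficients. A \emph{surface} in a variety is an irreducible closed subvariety of dimension two. We write $C(x,y,\dots)$ for a constant determined by $x,y,\dots$. Our terminology is that of \cite{KM98,BCHM10}.

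\subsection{Divisors, valuations and models}

A \emph{valuation} is the order of vanishing along a prime divisor on a normal birational model, and we identify it with that divisor. We denote by $A(v;X,B)$ the log discrepancy of $v$ with respect to $(X,B)$. The pair is \emph{$\eps$-lc} if all log discrepancies are at least $\eps$.

Let $(X,S)$ be a log smooth projective pair. If $B=\sum b_iS_i$ with $0\le b_i<1$, and $K_X+B$ is $\R$-linearly equivalent to an effective divisor, set
$$\sigma_v(B)=\inf\{v(D)\mid 0\le D\sim_\R K_X+B\},\qquad a_v(B)=A(v;X,B)+\sigma_v(B).$$
It is immediate that $a_v$ is convex, and that
\begin{equation}\label{e_mono}
a_v(B_2)\le a_v(B_1)\quad\text{if}\quad B_2\ge B_1.
\end{equation}
For a birational contraction $X\dashrightarrow Y$, we denote the pushforward of $B$ by $B_Y$. We have $a_v(B)=A(v;Y,B_Y)$ if $Y$ is a log terminal model with $K_Y+B_Y$ semiample. The same holds if $K_X+B$ is big and $Y$ is the ample model.

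A birational contraction from $X$ contracts at most $\rho(X)$ divisors. If $B$ is rational and $K_X+B$ is big, then the divisors contracted by the ample model are those in the augmented base locus $\mathbf B_+(K_X+B)$; see \cite[Theorem A]{BCL14}.

The following is well known, cf.\ \cite[Section 1]{AHK07}.

\begin{lemma}\label{l_echo}
Assume that the $S_i$ are pairwise disjoint, and let $B=\sum b_iS_i$ with $0\le b_i\le 1-\eps$. Let $v$ be a valuation which is exceptional over $X$, with centre $Z$. Then $A(v;X,B)>1$, and if $A(v;X,B)\le 2$, then $Z$ has codimension two.

If $A(v;X,B)<2$, then $Z\subseteq S_j$ for some $j$, and $v$ is determined by $Z$ and by $k=v(S_j)$. In this case we write $v=v_{Z,k}$, and we have
$$A(v;X,B)=1+k(1-b_j)\qquad\text{and}\qquad k<1/\eps.$$
\end{lemma}

\begin{proof}
Let $c\ge2$ be the codimension of $Z$. If $Z\nsubseteq S$, then $A(v;X,B)\ge c$. If $Z\subseteq S_j$, then
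$$A(v;X,B)=A(v;X,S)+(1-b_j)v(S_j),$$
where $A(v;X,S)$ is an integer not smaller than $c-1$. It remains to describe $v$ when $A(v;X,S)=1$. We blow up the successive centres of $v$ near their generic points. The first exceptional divisor has log discrepancy $1$ with respect to $(X,S)$. If it is not $v$, then the next centre has to be its intersection with the strict transform of $S_j$, and so on. Hence $v$ is the $k$-th divisor in this sequence.
\end{proof}

We will use three boundedness theorems. The first is \cite[Theorem 1.1]{Bir21}.

\begin{theorem}\label{t_bab}
Fix $d$ and $\eps>0$. The projective varieties $F$ of dimension $d$ which carry a boundary $\Delta$ such that $(F,\Delta)$ is $\eps$-lc and $-(K_F+\Delta)$ is nef and big form a bounded family.
\end{theorem}

The second is \cite[Theorem 1.3]{HLL22}.

\begin{theorem}\label{t_acc}
Fix a positive integer $r$ and a DCC set $I\subseteq[0,1]$. There is an ACC set $I'$ with the following property. Let $(T,\Delta)$ be a klt threefold pair with coefficients in $I$, such that the log discrepancies of exceptional divisors over $T$ take at most $r$ different values in $(0,1]$. Then these values belong to $I'$.
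\end{theorem}

The third is the Cartier divisor conjecture of Birkar and Shokurov, proved in \cite{OAI26}. We need it only for birational morphisms of fourfolds.

\begin{theorem}\label{t_cartier}
Fix $d$ and $\eps>0$. There is a number $\tau=\tau(d,\eps)>0$ with the following property. Let $(V,\Delta)$ be an $\eps$-lc pair of dimension $d$ with $\Delta$ rational. Let $\pi\colon V\to Y$ be a contraction with $\dim Y>0$, such that $V$ is of Fano type over $Y$ and $-(K_V+\Delta)$ is nef over $Y$.

Then every closed point $y\in Y$ has a neighbourhood carrying an effective Cartier divisor $H$ through $y$, such that $(V,\Delta+\tau\pi^*H)$ is log canonical over this neighbourhood.
\end{theorem}

\subsection{Convex geometry}

Let $\mathcal Q\subseteq\R^d$ be a polytope of dimension $d$, and let $\Phi$ be a convex piecewise affine function on $\mathcal Q$. Its \emph{chambers} are the maximal $d$-dimensional polytopes on which it is affine. On a segment we call them \emph{pieces}, and we say that $\Phi$ \emph{breaks} where two pieces meet.

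The next lemma is a weak form of a theorem of Chazelle, Edelsbrunner and Guibas \cite{CEG89} in the plane, and of T\'oth \cite{Toth08} in general. We include a proof.

\begin{lemma}\label{l_stab}
Assume that $\mathcal Q$ has at most $q$ facets, and that the restriction of $\Phi$ to every segment in $\mathcal Q$ has at most $k$ pieces.

Then the number of chambers of $\Phi$ is bounded by a constant $C(d,q,k)$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. Write $\Phi=\max h_a$, with one affine function $h_a$ for each chamber. Let $I_a\subseteq\R$ be the image of the interior of the $a$-th chamber under the first coordinate $x_1$. On that interior we have $h_a>h_b$ for $b\ne a$. Therefore the indices $a$ with $c\in I_a$ give distinct chambers on the slice $\mathcal Q\cap\{x_1=c\}$, and there are at most $m=C(d-1,q,k)$ of them.

For a nonempty open interval $J\subseteq x_1(\mathcal Q)$, let $L(J)=\{a\mid J\subseteq I_a\}$. We show by descending induction on $s=\#L(J)\le m$ that the number of intervals $I_a$ which meet $J$ is bounded in terms of $d,q,k$. This will prove the lemma.

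If $s>0$, subdivide $\mathcal Q$ into the chambers of $\Psi=\max_{a\in L(J)}h_a$. If $s=0$, take the trivial subdivision. Each polytope of the subdivision has at most $q+m$ facets, so the total number of edges is bounded. Remove from $J$ the images of all vertices, and of all points where $\Phi$ breaks along an edge. This leaves a bounded number of open intervals, and it suffices to treat one of them, say $J'$.

Every edge which meets $x_1^{-1}(J')$ has image containing $J'$. On its part over $J'$, the function $\Phi$ agrees with a single $h_b$, and then $J'\subseteq I_b$. If one of these indices $b$ is not in $L(J)$, then $\#L(J')>s$ and induction applies. Otherwise $s>0$, and $\Phi=\Psi$ on all edges over $J'$. For $c\in J'$, the slice $\{x_1=c\}$ of a chamber of $\Psi$ is the convex hull of points on these edges. By convexity $\Phi\le\Psi$ on this slice. Thus $\Phi=\Psi$ over $J'$, and only $s$ of the intervals $I_a$ meet $J'$.
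\end{proof}

The bound on the number of facets cannot be omitted: think of a polygon with many vertices, all of which are cut off.

\subsection{Shokurov's geography of models}

Let $0<\eps<1/2$ be rational, and denote
$$\cE_\eps=\{B\in\cL_\eps\mid K_X+B\text{ is pseudoeffective}\}.$$

\begin{lemma}\label{l_facets}
Let $(X,\sum_{i=1}^pS_i)$ be a log smooth projective pair of dimension $n$. Then $\cE_\eps$ is cut out by at most $q(n,p,\eps)$ rational affine inequalities.
\end{lemma}

\begin{proof}
We argue as for pseudoeffective thresholds, cf.\ \cite{DC17}. Take $B\in\cL_\eps\setminus\cE_\eps$. By \cite[Corollary 1.3.3]{BCHM10}, some $(K_X+B)$-MMP ends with a Mori fibre space. Let $F$ be a general fibre, of dimension $d$. The induced pair $(F,B_F)$ is $\eps$-lc, and $-(K_F+B_F)$ is ample. By Theorem \ref{t_bab}, there is a very ample divisor $H$ on $F$ such that $c_0=-K_F\cdot H^{d-1}$ is bounded in terms of $n$ and $\eps$. For $\Delta=\sum\delta_iS_i$ write
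$$\lambda(\Delta)=(K_F+\Delta_F)\cdot H^{d-1}=-c_0+\textstyle\sum c_i\delta_i,$$
where the $c_i$ are nonnegative integers. Then $\lambda\ge0$ on $\cE_\eps$, whereas $\lambda(B)<0$. The last inequality gives $c_i<c_0/\eps$, so there are boundedly many possibilities for $\lambda$.
\end{proof}

\begin{lemma}\label{l_geo}
Assume moreover that $K_X+S$ is big and that $\cE_\eps$ has nonempty interior. Then $K_X+B$ is big for $B$ in the interior of $\cE_\eps$, and there is a finite sum $\Phi$ of functions $\sigma_v$ such that:
\begin{enumerate}
\item[(i)] $\Phi$ is convex and piecewise affine on $\cE_\eps$;
\item[(ii)] every function $a_v$ is affine on each chamber of $\Phi$;
\item[(iii)] the ample model of $(X,B)$ exists for all $B\in\cE_\eps$, and it is constant on the relative interior of each face of each chamber.
\end{enumerate}
\end{lemma}

\begin{proof}
An interior point of $\cE_\eps$ is a proper convex combination of $S$ and a point of $\cE_\eps$, which gives the bigness. Write $K_X+S\sim_\Q H+G$, where $H$ is a general ample $\Q$-divisor and $G\ge0$. For a fixed small rational $t>0$ and all $B\in\cL_\eps$, the divisor
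$$\Delta(B)=\frac{B-tS+t(H+G)}{1-t}$$
is a klt boundary with $K_X+B\sim_\R(1-t)(K_X+\Delta(B))$. By \cite[Corollary 1.1.5 and Theorem 3.9.1]{BCHM10}, there are finitely many birational contractions $X\dashrightarrow Y$ such that, for every $B\in\cE_\eps$, one of them is a log terminal model with $K_Y+B_Y$ semiample.

Let $g\colon W\to X$ be a smooth model which dominates all of them. Let $E$ run through the prime divisors on $W$ which are exceptional over at least one of them, and set $\Phi=\sum\sigma_E$. Then (i) holds. The divisor
$$\textstyle P(B)=g^*(K_X+B)-\sum\sigma_E(B)E$$
is semiample and defines the ample model, and $\sigma_v(B)=\sum\sigma_E(B)v(E)$ for every $v$. Since each $\sigma_E$ is convex, all of them are affine on a chamber of $\Phi$. This gives (ii). On a face of a chamber, $P(B)$ is nef and depends affinely on $B$. Hence the set of curves on which it vanishes is constant on the relative interior, and (iii) follows.
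\end{proof}

We call the ample model $Y$ on the interior of a chamber the \emph{model of the chamber}. Since $K_Y+B_Y$ is $\R$-Cartier for an open set of $B$, the divisors $K_Y$ and $S_{i,Y}$ are $\Q$-Cartier. The affine function
$$\textstyle\ell_{v,Y}(B)=A(v;Y,0)-\sum b_i\,v(S_{i,Y})$$
agrees with $a_v$ on the chamber. By convexity,
\begin{equation}\label{e_support}
a_v\ge\ell_{v,Y}\quad\text{on all of }\cE_\eps.
\end{equation}

\section{Surfaces in the boundary}

In this section we fix a boundary $B$, and we count the surfaces in $S_j$ along which the discrepancies of the ample model are larger than at a general point of $S_j$. Up to and including Theorem \ref{t_chambers}, we work in the following situation.

\begin{setup}\label{setup}
The variety $X$ is a smooth projective fourfold, and $S_1,\dots,S_p$ are pairwise disjoint smooth prime divisors such that $K_X+S$ is big. The number $0<\eps<1/2$ is rational, $\cE_\eps$ has nonempty interior, and $\Phi$ is as in Lemma \ref{l_geo}. The integer $\rho$ is an upper bound for $\rho(X)$ and for all $\rho(S_i)$.
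\end{setup}

Let $B\in\cL_\eps$ be rational with $K_X+B$ big, and let $Y$ be its ample model. Define $B'=\sum b_i'S_i$ by
$$b_i'=\max\{0,b_i-\sigma_{S_i}(B)\}=\max\{0,1-a_{S_i}(B)\}.$$
Every effective divisor which is $\R$-linearly equivalent to $K_X+B$ contains $B-B'$. It follows that $Y$ is also the ample model of $(X,B')$, that $a_v(B')=a_v(B)$ for all $v$, and that $\sigma_{S_i}(B')=0$ whenever $b_i'>0$.

Run a $(K_X+B')$-MMP with scaling. It ends with a log terminal model $\varphi\colon X\dashrightarrow Y'$, and there is a birational morphism $\pi\colon Y'\to Y$ with
$$K_{Y'}+B'_{Y'}=\pi^*(K_Y+B_Y).$$
The pair $(X,B')$ is terminal by Lemma \ref{l_echo}, and $\varphi$ contracts no component of $B'$. Hence $(Y',B'_{Y'})$ is terminal, and $Y'$ is smooth in codimension two. We write $S_i'=\varphi_*S_i$.

The coefficient $b_j'$ may be positive and very small. Terminality alone then says little about the singularities of $S_j'$. The next lemma overcomes this at one particular point of $\cL_\eps$, which will be enough.

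\begin{lemma}\label{l_mult}
There is a constant $\mu=\mu(p,\eps)$ with the following property. Assume that
\begin{equation}\label{e_cases}
b_j'\ge\eps,\qquad\text{or}\qquad b_j'>0\ \text{ and }\ B=(1-\eps)S.
\end{equation}
Then $\mult_\Sigma S_j'\le\mu$ for every surface $\Sigma\subseteq Y'$.
\end{lemma}

\begin{proof}
As $(Y',B'_{Y'})$ is terminal, we have $b_j'\mult_\Sigma S_j'<1$. Hence we may assume that $B=(1-\eps)S$ and $0<b_j'<\eps$. In particular, $S_j'$ is $\pi$-exceptional.

Suppose first that $\dim\pi(S_j')>0$. Let $T\subseteq Y$ be a general very ample divisor, and let $T'=\pi^{-1}(T)$. By Bertini's theorem, $(T',B'_{Y'}|_{T'})$ is terminal. It is crepant over the klt threefold pair $(T,B_Y|_T)$, whose nonzero coefficients are equal to $1-\eps$. Therefore every divisor over $T$ with log discrepancy at most $1$ appears on $T'$, and its log discrepancy is one of the numbers $1,1-b_1',\dots,1-b_p'$. The components of $S_j'\cap T'$ are exceptional over $T$ and have log discrepancy $1-b_j'<1$. By Theorem \ref{t_acc}, we get $b_j'\ge\delta$ for some $\delta=\delta(p,\eps)>0$. Thus $\mult_\Sigma S_j'<1/\delta$.

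Suppose now that $\pi(S_j')$ is a point $y$. The pair $(Y',B'_{Y'})$ is $\eps$-lc, and $-(K_{Y'}+B'_{Y'})$ is nef and big over $Y$. So Theorem \ref{t_cartier} applies to $\pi$, and gives a Cartier divisor $H$ through $y$. Since $\pi^*H\ge S_j'$, log canonicity at the generic point of $\Sigma\subseteq S_j'$ yields $\tau\mult_\Sigma S_j'\le2$.
\end{proof}

\begin{proposition}\label{p_excess}
There is a constant $M_1=M_1(p,\rho,\eps)$ with the following property. If \eqref{e_cases} holds, then there are at most $M_1$ surfaces $Z\subseteq S_j$ such that
\begin{equation}\label{e_excess}
a_{v_{Z,k}}(B)>1+k\,a_{S_j}(B)\quad\text{for some }k\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Let $U\subseteq X$ be the largest open set on which every step of the MMP is an isomorphism, and regard it also as an open subset of $Y'$. By \cite[Lemma 3.38]{KM98}, we have $A(v;X,B')<A(v;Y',B'_{Y'})$ exactly when the centre of $v$ lies outside $U$. For each $i$ with $b_i'\ge b_j'$, let $z_i$ be the number of surfaces in $S_i\setminus U$, and let $z_i'$ be the number of surfaces in $S_i'\setminus U$. The right hand side of \eqref{e_excess} equals $A(v_{Z,k};X,B')$, so it suffices to bound $z_j$.

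We first compare $z_i$ with $z_i'$. Let $\overline S_i$ be the normalisation of $S_i'$, and let $d$ be the number of prime divisors in $\overline S_i\setminus U$. Condition \eqref{e_cases} also holds for $i$, hence $d\le\mu z_i'$ by Lemma \ref{l_mult}. Take a common resolution $R$ of $S_i$ and $\overline S_i$ which is an isomorphism over $S_i\cap U$, and let $t$ be the number of prime divisors in $R\setminus U$. Then $R\to S_i$ has $t-z_i$ exceptional divisors, and $R\to\overline S_i$ has $t-d$. Since $S_i$ is smooth,
$$\rho(S_i)+t-z_i=\rho(R)\ge t-d,$$
and therefore
\begin{equation}\label{e_z1}
z_i\le\rho+\mu z_i'.
\end{equation}

Now let $\Sigma\subseteq S_i'\setminus U$ be a surface, and let $w$ be the valuation obtained by blowing up its generic point. Then $w$ determines $\Sigma$, and
$$A(w;X,B')<A(w;Y',B'_{Y'})\le2-b_i'.$$
Either $w$ is one of the at most $\rho$ divisors contracted by $\varphi$, or it is exceptional over $X$. In the second case, Lemma \ref{l_echo} gives $w=v_{Z,k}$ with $Z\subseteq S_h\setminus U$ for some $h$, and with $k<1/\eps$. The inequality $1+k(1-b_h')<2-b_i'$ forces $b_h'>b_i'$. Thus
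\begin{equation}\label{e_z2}
z_i'\le\rho+\frac1\eps\sum_{b_h'>b_i'}z_h.
\end{equation}
We conclude from \eqref{e_z1} and \eqref{e_z2} by descending induction on the coefficient $b_i'$, which takes at most $p$ values.
\end{proof}

\section{Minimal models of fourfolds}

We keep Setup \ref{setup}, and we now let the boundary vary.

\begin{definition}
Let $f\colon X\dashrightarrow Y$ be the model of a chamber, and let $\Sigma\subseteq Y$ be a surface. We say that $\Sigma$ is \emph{new} if $f^{-1}$ is not an isomorphism at the generic point of $\Sigma$.

If the local ring $\mathcal O_{Y,\Sigma}\subseteq\mathbb C(X)$ is regular, let $v$ be the valuation obtained by blowing up its closed point. Otherwise let $v$ be an exceptional divisor on its minimal resolution, chosen once for each such ring. The \emph{label} of $\Sigma$ is the pair $(v,\ell_{v,Y})$. It depends only on the subring $\mathcal O_{Y,\Sigma}\subseteq\mathbb C(X)$.
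\end{definition}

\begin{proposition}\label{p_labels}
There is a constant $M_2=M_2(p,\rho,\eps)$ with the following property. Consider all models of chambers which contract exactly a given set of divisors. Then the new surfaces on these models have altogether at most $M_2$ labels.
\end{proposition}

\begin{proof}
Let $\Sigma\subseteq Y$ be such a surface, with label $(v,\ell)$. Let $B_1$ be a rational point in the interior of the corresponding chamber.

\emph{Step 1.} Assume that $\mathcal O_{Y,\Sigma}$ is singular. Every exceptional divisor $E$ on its minimal resolution satisfies
$$A(E;X,B_1)\le a_E(B_1)\le A(E;Y,0)\le1.$$
By Lemma \ref{l_echo}, it is one of the at most $\rho$ divisors on $X$ contracted by $f$. In particular, there are at most $\rho$ possibilities for $v$.

Cutting $Y$ by two general hyperplanes, we obtain an $\eps$-lc surface singularity at a general point of $\Sigma$. The dual graph of its minimal resolution is a chain or a star with three branches \cite[Theorem 4.7]{KM98}. The curves cut out by a single divisor $E$ form an orbit under the monodromy action on this graph, so there are at most three of them. Hence the graph has at most $3\rho$ vertices. Since the singularity is $\eps$-lc, all self-intersections are at least $-2/\eps$. Thus the determinant of the intersection matrix is bounded, and so are the denominators of $A(v;Y,0)$ and of the $v(S_{i,Y})$. Moreover, $0<A(v;Y,0)\le1$, and $0\le v(S_{i,Y})\le1/\eps$ because $\ell(B_1)>0$. This leaves boundedly many possibilities for $\ell$.

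\emph{Step 2.} From now on assume that $\mathcal O_{Y,\Sigma}$ is regular. Then
$$\textstyle\ell(B)=2-\sum m_ib_i\qquad\text{with integers}\qquad 0\le m_i\le2/\eps,$$
so there are again boundedly many possibilities for $\ell$. At most $\rho$ of the valuations $v$ are divisors on $X$, so we may assume that $v$ is exceptional over $X$. As $A(v;X,B_1)\le\ell(B_1)\le2$, its centre $Z\subseteq X$ is a surface.

The map $f$ is not defined at the generic point of $Z$. Indeed, if it were, with Jacobian determinant $J$, then
$$2=A(v;Y,0)=A(v;X,0)+v(J)\ge2+v(J).$$
Then $f$ would be \'etale, hence an isomorphism, at that point, and $\Sigma$ would not be new.

Therefore $Z$ lies in the base locus of the mobile part of $|m(K_X+B_1)|$, where $m$ is so divisible that this linear system defines $f$ and computes all $\sigma_w(B_1)$. It follows that
$$\textstyle\sigma_v(B_1)>\sum_i\sigma_{S_i}(B_1)\,v(S_i)\ge0.$$
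In particular $A(v;X,B_1)<2$. By Lemma \ref{l_echo}, we have $v=v_{Z,k}$ with $Z\subseteq S_j$ and $k<1/\eps$, and the previous inequality becomes
\begin{equation}\label{e_ell}
\ell(B_1)>1+k\,a_{S_j}(B_1).
\end{equation}

\emph{Step 3.} There are boundedly many triples $(\ell,j,k)$. Fix one that occurs, together with a point $B_1$ satisfying \eqref{e_ell}. We have to bound the number of surfaces $Z$ which give rise to this triple, in any chamber. Note that \eqref{e_ell} does not involve $Z$.

If $\ell$ is not constant, set $B=B_1$. Then $\ell(B)\le2-\eps$, so $a_{S_j}(B)<1-\eps$. If $\ell$ is the constant function $2$, set $B=(1-\eps)S$. Then $K_X+B$ is big, and by \eqref{e_mono} the inequality \eqref{e_ell} holds with $B$ in place of $B_1$. In particular, $a_{S_j}(B)<1$.

In both cases $B$ and $j$ satisfy \eqref{e_cases}. For every label $(v_{Z,k},\ell)$ with $Z\subseteq S_j$, the inequality \eqref{e_support} gives
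$$a_{v_{Z,k}}(B)\ge\ell(B)>1+k\,a_{S_j}(B).$$
By Proposition \ref{p_excess}, there are at most $M_1$ such surfaces $Z$.
\end{proof}

Call a segment in $\cE_\eps$ \emph{general} if its endpoints are rational and do not lie on any hyperplane spanned by a facet of a chamber. The interior of each piece of $\Phi$ on a general segment lies in the interior of a chamber, so each piece has a well defined model. The next lemma is the usual description of a flip, cf.\ \cite[Lemma 5-1-17]{KMM87}.

\begin{lemma}\label{l_wall}
Let $Y^-$ and $Y^+$ be the models of two pieces of a general segment which meet at a point $B_0$. Assume that they contract the same divisors on $X$.
\begin{enumerate}
\item[(i)] If $a_v$ does not break at $B_0$, then $Y^-\dashrightarrow Y^+$ is an isomorphism at the generic point of the centre of $v$.
\item[(ii)] There is a surface $\Sigma$ in $Y^-$ or in $Y^+$ such that $a_v$ breaks at $B_0$ for every valuation $v$ with centre $\Sigma$.
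\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the normalisation of the graph of $Y^-\dashrightarrow Y^+$, with projections $q_\pm$. For $B$ on the segment, set
$$G(B)=q_-^*(K_{Y^-}+B_{Y^-})-q_+^*(K_{Y^+}+B_{Y^+}).$$
Then $v(G(B))=\ell_{v,Y^+}(B)-\ell_{v,Y^-}(B)$ for every $v$, and hence $G(B_0)=0$. Choose rational points $B^\pm$ in the interiors of the two pieces, and let $G=G(B^+)$. By \eqref{e_support} we have $G\ge0$, and $a_v$ breaks at $B_0$ if and only if $v(G)>0$. Since $\Phi$ breaks, $G\ne0$.

The divisor $-G$ is $q_-$-ample. It is also $q_+$-ample, being a positive multiple of $G(B^-)$. By \cite[Lemma 3.39]{KM98}, $\Supp G$ is a union of fibres of each of the morphisms $q_\pm$. On the complement of $\Supp G$ they contract no curves, so they are open embeddings there. This proves (i).

Let $T$ be a component of $G$. If $T$ were a divisor on one of $Y^\pm$, then it would be a divisor on both, and its coefficient in $G$ would be zero. Thus $\dim q_\pm(T)\le2$. As $T$ has dimension three and is finite over $q_-(T)\times q_+(T)$, one of the two images is a surface $\Sigma$. The whole preimage of $\Sigma$ lies in $\Supp G$, which proves (ii).
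\end{proof}

\begin{proposition}\label{p_block}
Let $Y_1,\dots,Y_r$ be the models of consecutive pieces of a general segment, and assume that they all contract the same divisors on $X$. Then
$$r\le2\big(b_4(X)+M_2\big)+1.$$
\end{proposition}

\begin{proof}
We identify surfaces on different models if they have the same local ring in $\mathbb C(X)$. Suppose that surfaces on $Y_i$ and on $Y_j$, with $i<j$, have the same label $(v,\ell)$. Then $a_v=\ell$ on the $i$-th and on the $j$-th piece. By convexity $a_v$ does not break between them, and the two surfaces coincide by Lemma \ref{l_wall}(i). This has two consequences.

First, by Proposition \ref{p_labels}, there are altogether at most $M_2$ new surfaces on $Y_1,\dots,Y_r$. Second, by Lemma \ref{l_wall}(ii), for each $1\le i<r$ at least one of the following holds:
\begin{enumerate}
\item[(a)] some surface $\Sigma_i\subseteq Y_i$ does not occur on any $Y_j$ with $j>i$;
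\item[(b)] some surface $\Sigma_i\subseteq Y_{i+1}$ does not occur on any $Y_j$ with $j\le i$.
\end{enumerate}

Let $Y_0\subseteq X$ be the complement of the contracted divisors, and let $U$ be the largest common open subset of $Y_0,Y_1,\dots,Y_r$. Each $Y_i\setminus U$ has dimension at most two. Let $\mathcal S_i$ be the finite set of surfaces contained in it, and let $\mathcal S=\bigcup_{i=0}^r\mathcal S_i$. For each $i$ there is an exact sequence in Borel--Moore homology
$$H_5^{\BM}(U)\longrightarrow H_4^{\BM}(Y_i\setminus U)=\bigoplus_{\Sigma\in\mathcal S_i}\Q[\Sigma]\longrightarrow H_4^{\BM}(Y_i).$$
The boundary map commutes with restriction to open subsets. Hence its component at $\Sigma$ depends only on a neighbourhood of the generic point of $\Sigma$, and not on $i$. The boundary maps therefore combine into a single map, and we set
$$V=\operatorname{coker}\Big(H_5^{\BM}(U)\longrightarrow\bigoplus_{\Sigma\in\mathcal S}\Q[\Sigma]\Big).$$
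By exactness, the quotient of $V$ by the classes of the surfaces in $\mathcal S\setminus\mathcal S_i$ is the subspace of $H_4^{\BM}(Y_i)$ spanned by $\mathcal S_i$.

For $i=0$, this subspace lies in the image of $H_4(X)$. Since all surfaces in $\mathcal S\setminus\mathcal S_0$ are new, we obtain
$$\dim V\le b_4(X)+M_2.$$

For $i\ge1$, the degree with respect to an ample divisor on $Y_i$ defines a linear form $d_i$ on $V$. It is positive on the surfaces in $\mathcal S_i$ and vanishes on the other surfaces in $\mathcal S$. If $i$ satisfies (a), then $\Sigma_i\in\mathcal S_i$, and we have $d_i(\Sigma_i)>0$ and $d_j(\Sigma_i)=0$ for $j>i$. Hence the classes $[\Sigma_i]$ for such indices are linearly independent in $V$. By symmetry, at most $\dim V$ indices satisfy (b) as well. Thus $r-1\le2\dim V$.
\end{proof}

\begin{theorem}\label{t_chambers}
In Setup \ref{setup}, the number of chambers of $\Phi$ is bounded by a constant which depends only on $p$, $\rho$, $\eps$ and $b_4(X)$. The same holds for the total number of ample models of the pairs $(X,B)$ with $B\in\cE_\eps$.
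\end{theorem}

\begin{proof}
Consider a general segment. For a prime divisor $E$ on $X$, the condition $E\nsubseteq\mathbf B_+(K_X+B)$ is convex in $B$. So a divisor which is contracted at some point of the segment is contracted at an endpoint, and there are at most $2\rho$ such divisors. Each of them passes between being contracted and not being contracted at most twice. The pieces of the segment thus fall into at most $4\rho+1$ groups to which Proposition \ref{p_block} applies. Their number is at most
$$k=(4\rho+1)\big(2b_4(X)+2M_2+1\big).$$

Every segment in $\cE_\eps$ is a limit of general segments, and the number of pieces cannot increase in the limit. Hence $\Phi$ has at most $k$ pieces on every segment. By Lemma \ref{l_facets}, the polytope $\cE_\eps$ has at most $q=q(4,p,\eps)$ facets. By Lemma \ref{l_stab}, there are at most $C=C(p,q,k)$ chambers. Each chamber has at most $q+C$ facets, so by Lemma \ref{l_geo}(iii) there are at most $2^{q+C}C$ ample models.
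\end{proof}

It remains to deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t_ample}]
We may assume that $S\neq0$ and $\cE_\eps\ne\emptyset$. Taking the product with curves of genus $2$, we may assume that $\dim X=4$. After replacing $\eps$ by a smaller number $1/m$, where the integer $m\ge3$ depends only on $\eps$, the polytope $\cE_\eps$ has nonempty interior.

We now separate the components of $S$, as in \cite[Proposition 2.36]{KM98}. For a divisor $E$ over $X$, let $\alpha(E)=A(E;X,(1-\eps)S)\in\eps\Z_{>0}$. Call a stratum of codimension two \emph{bad} if both components $E_1,E_2$ containing it have $\alpha<1$, and call $\alpha(E_1)+\alpha(E_2)$ its \emph{weight}. Blow up a bad stratum of least weight $w$, add the exceptional divisor to the boundary, and repeat. The exceptional divisor has $\alpha=w$, so all bad strata created in this step have weight larger than $w$. The weights lie in the finite set $\eps\Z\cap(0,2)$. Moreover, the number of strata and their Betti numbers after one blowup are bounded in terms of those before. Hence the process stops after a number of steps bounded in terms of $\eps$ and $\beta$, with a morphism $g\colon\widetilde X\to X$.

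Let $\widetilde S$ be the sum of those components of $g^{-1}(S)$ which have $\alpha<1$. They are smooth and pairwise disjoint. Their number, their Betti numbers and the Betti numbers of $\widetilde X$ are bounded in terms of $\eps$ and $\beta$. For $B\in\cL_\eps$ set
$$\widetilde B=g^{-1}_*B+(1-\eps)(\widetilde S-g^{-1}_*S).$$
The divisor $K_{\widetilde X}+\widetilde B-g^*(K_X+B)$ is effective and exceptional, so $(X,B)$ and $(\widetilde X,\widetilde B)$ have the same ample model. By Lemma \ref{l_geo}, $K_X+B$ is big for some $B\in\cL_\eps$, and then so is $K_{\widetilde X}+\widetilde B$. Therefore $(\widetilde X,\widetilde S)$ is as in Setup \ref{setup}, and we conclude by Theorem \ref{t_chambers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $f\colon X\dashrightarrow Y$ be a log terminal model of $(X,B)$ for some $B\in\cL_\eps$, and let $H$ be an ample divisor on $Y$. By assumption, $f^{-1}_*H\equiv cK_X+D$, where $c\in\R$ and $D$ is an $\R$-divisor supported on $S$. For small $t>0$, the divisor $B_t=(B+tD)/(1+tc)$ belongs to $\cL_{\eps/2}$, and
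$$(1+tc)(K_Y+B_{t,Y})\equiv K_Y+B_Y+tH$$
is ample. The strict inequalities $A(E;X,B)<A(E;Y,B_Y)$ for the $f$-exceptional divisors $E$ persist for $B_t$. By the negativity lemma, $f$ is the ample model of $(X,B_t)$. In particular, $K_X+S$ is big, and the result follows from Theorem \ref{t_ample}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_top}]
A point of $X$ lies on exactly $k$ components of $S$ if and only if the local fundamental group of $X\setminus\Supp S$ at that point is $\Z^k$. The strata are the closures of the connected components of these loci. A homeomorphism of pairs therefore preserves the strata, and hence $\beta(X,S)$.
\end{proof}

\end{document}
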